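# One-Loop Running in Deconstructed Warped Space at All Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop UV-brane coupling of a deconstructed $SU(n)$ gauge theory at any Euclidean momentum, for any warp factor and lattice spacing. We show, with an error bound, that it is an average of zero-mode couplings over the position of an IR brane. The part that distinguishes the factors of a unified group is a closed expression in the tree-level coupling, with a remainder that vanishes in AdS$_5$ as $1/\ln(k/q)$. Other geometries give logarithmic running with coefficients that differ from the four-dimensional ones.

## 1 Introduction

A warped extra dimension [1] allows Kaluza-Klein (KK) modes near a TeV to coexist with high-scale unification, because bulk gauge couplings in AdS$_5$ depend only logarithmically on energy [2]. Randall and Schwartz [3] computed this dependence with a regulator in which the infrared (IR) brane moves with the external momentum. Randall, Shadmi and Weiner [4], and also Falkowski and Kim [5], approached the problem through deconstruction [6]. On a coarse lattice, where the groups are Higgsed one at a time, ref. [4] recovered the leading logarithms and the moving brane. It also found a power-law threshold in the low-energy coupling, and proposed that the same regulator should emerge in other geometries.

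Below the KK scale the subject is now well understood. The one-loop thresholds are known in the continuum [7, 8], and Katz and Shadmi [9] obtained them for any lattice spacing from the product of the KK masses.

Less is known above the KK scale. The deconstructed AdS propagator has been solved at tree level [10]. In the continuum, Goldberger and Rothstein [11, 12] showed that differences of couplings on the ultraviolet (UV) brane run as in four dimensions at leading-log accuracy, and argued that the remainder resembles a two-loop effect. Recent applications work at the same accuracy [13]. Katz and Shadmi considered the loop calculation at intermediate energies on a fine lattice, judged it analytically prohibitive, and left it open.

In this paper we do that calculation, for arbitrary site couplings and link vacuum expectation values (VEVs). The exact one-loop answer is (10), and we draw three results from it.

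- The non-universal running in any geometry is given by (14), with a remainder bounded by tree-level quantities. In AdS this fixes the logarithm, the double logarithm and the constant, with an error that tends to zero. The formula holds above, at and below the KK scale.
- The position dependent regulator is derived with an error bound, (21), for any lattice and geometry.
- For power-law warping the differential beta function varies continuously with the geometry, (32). Cutting the lattice where the VEV equals the momentum gives the wrong coefficient there.

The low-energy limits of these formulas agree with [8, 9]. What is new, to our knowledge, is the finite-momentum result beyond leading logarithms, its extension to general geometries, and the bounds.

## 2 Gauge Theories in Warped Space

We take the Euclidean metric $ds^2=e^{-2\sigma(y)}dx^2+dy^2$ with $0\le y\le R$. The UV brane is at $y=0$, and AdS has $\sigma=ky$.

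Above the KK scale the zero mode no longer defines a useful coupling. Following [11], we use the two-point function of the gauge field on the UV brane, and write its transverse part as $g^2(q)/q^2$. In a non-abelian theory this definition needs a choice of gauge. We use the background Feynman gauge, which gives the pinch-technique self-energy [14]. At low momentum $g(q)$ is then the usual zero-mode coupling.

We treat the pure gauge theory at one loop, in the $\overline{\rm MS}$ scheme. In Sections 4 and 5, $O(X)$ denotes a quantity bounded in magnitude by $X$ times a pure number. That number is independent of the momentum, the number of sites and all couplings.

## 3 The classical deconstructed theory

There are sites $j=0,\dots,N$, with site 0 the UV brane. A link field $Q_j\in SU(n)$ joins sites $j-1$ and $j$. The action is

$$S=\int d^4x\Big[\tfrac12\sum_{j=0}^N w_j\,{\rm tr}F_j^2+\sum_{j=1}^N\kappa_j\,{\rm tr}|DQ_j|^2+\tfrac12\sum_{j=1}^N\lambda_j\,{\rm tr}(F_{j-1}-Q_jF_jQ_j^\dagger)^2\Big].\tag{1}$$

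The $\lambda_j$ are needed as counterterms and count as one-loop quantities. We write $v_j^2=\kappa_j/w_j$ and $W_J=\sum_{j\le J}w_j$. A lattice of spacing $a$ corresponds to $w_j=a/g_5^2$ and $v_j=e^{-\sigma(ja)}/a$ [4]. Until Section 6, however, $w_j$ and $\kappa_j$ are arbitrary positive numbers.

For a function on the sites, put $\nabla f_j=f_j-f_{j-1}$ and $\bar f_j=(f_j+f_{j-1})/2$. Then $\nabla(ff')=\bar f\,\nabla f'+\bar f'\,\nabla f$.

### 3.1 Couplings at intermediate energies

A transverse field $A_\mu$ on site 0, with squared momentum $s$, induces the field $u_j(s)A_\mu$ on site $j$. The profile minimizes $s\sum w_ju_j^2+\sum\kappa_j(\nabla u_j)^2$ subject to $u_0=1$. Call the minimum $\Sigma(s)$. For every $f$,

$$s\sum_j w_ju_jf_j+\sum_j\kappa_j\nabla u_j\nabla f_j=\Sigma(s)f_0 .\tag{2}$$

The tree-level value of $1/g^2$ is $Z(s)=\Sigma(s)/s$. Taking $f$ to be a constant or a step, and using $d\Sigma/ds=\sum w_ju_j^2$, we get

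$$Z=\sum_jw_ju_j,\qquad -\kappa_j\nabla u_j=s\sum_{i\ge j}w_iu_i,\qquad -s\frac{dZ}{ds}=\sum_jw_ju_j(1-u_j)=\frac1s\sum_j\kappa_j(\nabla u_j)^2.\tag{3}$$

### 3.2 Mass matrices and propagators

Define the $N\times(N+1)$ matrix $B$ by $(Bf)_j=\sqrt{\kappa_j}\,\nabla(f/\sqrt w)_j$. The vector and Goldstone mass matrices are $H=B^TB$ and $\tilde H=BB^T$. The local mass scale of link $j$ is

$$m_j^2=\tilde H_{jj}=\kappa_j\,(1/w_{j-1}+1/w_j).$$

Freezing site 0, which is a Dirichlet condition, deletes column 0 of $B$. This defines $B_D$, $H_D$ and $\tilde H_D$. The four propagators are $G(s)=(H+s)^{-1}$ and its analogues $\tilde G$, $G_D$, $\tilde G_D$. We extend $G_D$ by zero to site 0.

For $\mu^2\ge\|H\|$ the matrix $\mu^2-H$ has non-negative entries, and

$$G(s)=\sum_{r\ge1}\frac{(\mu^2-H)^{r-1}}{(s+\mu^2)^r}.\tag{4}$$

The other three propagators have the same kind of expansion, and all four heat kernels have non-negative entries. Freezing site 0 deletes entries of $\mu^2-H$ and increases one entry of $\mu^2-\tilde H$. Therefore

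$$\delta G=G-G_D,\qquad \delta\tilde G=\tilde G_D-\tilde G$$

also have expansions with non-negative coefficients. The corresponding differences of heat kernels are non-negative too.

For $j\ge1$, $u_j(s)$ is a positive multiple of $G_D(s)_{j1}$. So the profile is positive and decreases with $s$. By (3) it also decreases with $j$.

Let $\psi_j=\sqrt{w_j}\,u_j(s)$ and $\tilde\psi=B\psi$. Equation (2) gives $G_{j0}=\sqrt{w_0}\,\psi_j/\Sigma$. The Schur complement formula and $s\tilde G=1-BGB^T$ then give

$$\delta G=\frac{\psi\psi^T}{\Sigma},\qquad \delta\tilde G=\frac{\tilde\psi\tilde\psi^T}{s\Sigma},\qquad \frac{\det(H+s)}{\det(H_D+s)}=\frac{sZ}{w_0},\qquad\frac{\det(\tilde H+s)}{\det(\tilde H_D+s)}=\frac Z{w_0}.\tag{5}$$

## 4 Gauge coupling running at one loop

From now on $u_j$ with no argument means $u_j(q^2)$. We set $d_j=-\nabla u_j$ and $\phi_j=1-u_j$. The diagonal matrices of $u,\bar u,\phi,\bar\phi$ are $U,\bar U,\Phi,\bar\Phi$.

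Since the profile is stationary, the one-loop correction is the one-loop action evaluated on it. The expansion is the standard one, used for the divergences of the three-site model in [15]. Write $A_j=u_jA+V_j$, $Q_j=e^{i\pi_j}$ and $E_j=\nabla u_j\,A$. At second order the link term is

$$\kappa_j\,{\rm tr}\Big\{(\bar D\pi_j+\nabla V_j)^2+2i[E_j,\pi_j]\bar V_j+\tfrac14[E_j,\pi_j]^2\Big\},\tag{6}$$

where $\bar D$ contains the connection $\bar u_jA$. In the cross term of the square, express $\bar D$ through the derivatives of the two adjacent sites. This doubles the $[E,\pi]\bar V$ term. The remaining mixing is cancelled by the gauge-fixing term

$$\sum_jw_j^{-1}\,{\rm tr}\,(w_jD\!\cdot\!V_j+\kappa_j\pi_j-\kappa_{j+1}\pi_{j+1})^2,\qquad\kappa_0=\kappa_{N+1}=0.$$

For canonically normalized fields the fluctuation operators are

$$V:\ (-D^2+H)\delta_{\mu\nu}+2iF_{\mu\nu},\qquad\pi:\ -\bar D^2+\tilde H-\tfrac14E^2,\qquad{\rm ghosts}:\ -D^2+H.$$

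There is also a $V$–$\pi$ block $\pm2iYA_\mu$, where

$$Y=BU-\bar UB=\bar\Phi B-B\Phi,\qquad \|Y\|_2^2\equiv{\rm Tr}\,Y^TY=\tfrac14\sum_jm_j^2d_j^2.\tag{7}$$

The nonzero entries of $Y$ all have the same sign.

Let a prime on a propagator denote the argument $(p+q)^2$ in place of $p^2$. In $4-2\varepsilon$ dimensions, the correction to $\Sigma(q^2)$ is $n$ times

$$(2-2\varepsilon)\,\mathcal S[H,U]+\mathcal S[\tilde H,\bar U]-\int_p\Big\{4q^2\,{\rm Tr}\,UGUG'+4\,{\rm Tr}\,YGY^T\tilde G'+\tfrac14\sum_jd_j^2\tilde G_{jj}\Big\}.\tag{8}$$

Here $\mathcal S$ is the loop of a real scalar,

$$\mathcal S[H,U]=\int_p{\rm Tr}\Big\{U^2G-\frac{2p_\perp^2}{3-2\varepsilon}\,UGUG'\Big\}.\tag{9}$$

Now substitute $u_iu_j=\frac12(u_i^2+u_j^2)-\frac12(u_i-u_j)^2$ in the traces. The first part produces ordinary equal-mass loops, and the second is finite. With $s_x=x(1-x)q^2$ we obtain

$$\frac1{g^2(q)}=Z(q^2)+\sum_j\lambda_jd_j^2+\frac{n}{16\pi^2}P,\qquad P=P_0+\frac{2X_3+\tilde X_3+4q^2X_2+\Omega}{q^2}.\tag{10}$$

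The ingredients are

$$P_0=\int_0^1dx\Big\{\rho\,{\rm Tr}\,U^2\ln\frac{H+s_x}{\mu^2}-\tilde\rho\,{\rm Tr}\,\bar U^2\ln\frac{\tilde H+s_x}{\mu^2}\Big\}-\frac13{\rm Tr}\,U^2,$$

$$X_r=\int_0^\infty\frac{dt\,dt'}{(t+t')^r}\,e^{-q^2tt'/(t+t')}\ \frac12\sum_{i,j}(u_i-u_j)^2(e^{-tH})_{ij}(e^{-t'H})_{ij},$$

$$\Omega=4\int_0^1dx\,{\rm Tr}\Big[Y^T\ln\Big(\frac{\mathcal L_x}{\mu^2}\Big)Y\Big]-\frac14\sum_jd_j^2\Big[\tilde H\Big(\ln\frac{\tilde H}{\mu^2}-1\Big)\Big]_{jj}.\tag{11}$$

The weights $\rho=4-(1-2x)^2$ and $\tilde\rho=\frac12(1-2x)^2$ have integrals $\frac{11}3$ and $\frac16$. The term $\tilde X_3$ is $X_3$ with $\tilde H,\bar u$ in place of $H,u$. The positive operator $\mathcal L_x$ acts on matrices by $\mathcal L_xY=xYH+(1-x)\tilde HY+s_xY$.

Using $\bar u_j^2=\frac12(u_{j-1}^2+u_j^2)-\frac14d_j^2$, independence of $\mu$ requires

$$\frac{d}{d\ln\mu^2}(w_j,\ \kappa_j,\ \lambda_j)=\frac n{16\pi^2}\Big(b_j,\ \frac34m_j^2,\ \frac1{24}\Big).\tag{12}$$

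Here $b_j=\frac72$ at interior sites and $b_0=b_N=\frac{43}{12}$.

### 4.1 Differences of couplings

Break $SU(n)$ on the UV brane by gauging only a subgroup at site 0. Label its factors by $\alpha$, with adjoint Casimirs $C_\alpha$. All parameters other than the couplings $w_0^\alpha$ are taken to be $SU(n)$ symmetric at the scale $\mu$.

The broken generators obey the Dirichlet condition. Let $P_D$ be $P$ evaluated with $B_D$. The one-loop term for factor $\alpha$ is then

$$\frac1{16\pi^2}\,(nP_D+C_\alpha\Delta),\qquad\Delta=P-P_D,\tag{13}$$

where $\Delta$ is evaluated at $w_0=w_0^\alpha$. Neither $u$ nor $P_D$ depends on $w_0$. So $P_D$ is universal, as observed in the continuum in [12], and all non-universal running lies in $\Delta$.

**We will show that for every chain, and $\mu^2\ge\max(\|H\|,q^2)$,**

$$\boxed{\ \Delta=\frac{11}3\ln\frac{q^2}{\mu^2}-\frac{67}9+\frac72\ln\frac{Z(q^2)}{w_0}+O(\mathcal A+\mathcal B).\ }\tag{14}$$

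The error terms are tree-level quantities:

$$\mathcal A=\int_0^\infty\frac{\chi(s)\,ds}{s+q^2},\qquad\chi(s)=\frac{q^2}{s-q^2}\Big[\frac{Z(q^2)}{Z(s)}-1\Big],\qquad\mathcal B=\frac1{q^2}\int_{q^2}^{\mu^2}\frac{ds}{\Sigma(s)}\sum_j\kappa_jd_j^2\,\bar u_j(s)^2.\tag{15}$$

The idea is that a loop which feels the boundary condition stays close to site 0, where the external field is nearly constant. The derivation makes this quantitative in three steps.

**Moments of the profile.** Write $\xi=u(s)$ for the profile at the loop momentum. For $r=1,2$ define

$$\omega_r(s)=s\,{\rm Tr}\,\Phi^r\delta G+s\,{\rm Tr}\,\bar\Phi^r\delta\tilde G=\frac{s\sum w_j\phi_j^r\xi_j^2+\sum\kappa_j\bar\phi_j^r(\nabla\xi_j)^2}{\Sigma(s)}.$$

Applying (2) at each momentum to the profile at the other gives $\sum w_ju_j\xi_j=[\Sigma(s)-\Sigma(q^2)]/(s-q^2)$. Hence $\chi=\sum w_j\xi_j\phi_j/Z(s)$, which lies in $[0,1]$.

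Since $\phi_0=0$, we can use (2) at momentum $s$ with $f=\phi\xi$ and then with $f=\phi$. This gives

$$\omega_1\Sigma=\sum\kappa_j\bar\xi_jd_j|\nabla\xi_j|\le\sum\kappa_jd_j|\nabla\xi_j|=\chi\Sigma .$$

The choice $f=\phi^2\xi$ gives the ground-state identity

$$s\sum w_j(\phi\xi)_j^2+\sum\kappa_j[\nabla(\phi\xi)_j]^2=\sum\kappa_jd_j^2\,\xi_{j-1}\xi_j\le\sum\kappa_jd_j^2\,\bar\xi_j^2 .$$

Because $\bar\phi\,\nabla\xi=\nabla(\phi\xi)-\bar\xi d$, the triangle inequality yields $\omega_2\Sigma\le4\sum\kappa_jd_j^2\bar\xi_j^2$. Using $\omega_2\le\chi$ below $q^2$ and this last bound above it, we have

$$\omega_2\le\omega_1\le\chi,\qquad I\equiv\int_0^{\mu^2}\omega_2\,ds\le q^2(2\mathcal A+4\mathcal B).\tag{16}$$

**The term $P_0$.** Write $U^2=1-(1-U^2)$, and likewise for $\bar U^2$. By (5), the difference of the two values of $P_0$ is

$$\int_0^1dx\Big\{\rho\ln\frac{s_x}{\mu^2}+(\rho-\tilde\rho)\ln\frac{Z(s_x)}{w_0}+\int_{s_x}^\infty ds\,\big[\rho\,{\rm Tr}(1-U^2)\delta G+\tilde\rho\,{\rm Tr}(1-\bar U^2)\delta\tilde G\big]\Big\}-\frac13.\tag{17}$$

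Since $1-u^2\le2\phi$, the square bracket lies between $0$ and $8\chi/s$. For $s\le q^2$ we have $1-\xi\le\phi$, so (3) gives

$$0\le\ln\frac{Z(s_x)}{Z(q^2)}\le\int_{s_x}^{q^2}\chi\,\frac{ds}s .$$

The set of $x$ with $s_x<s$ has measure at most $\min(1,4s/q^2)\le5s/(s+q^2)$. Dropping the square bracket and replacing $Z(s_x)$ by $Z(q^2)$ therefore costs $O(\mathcal A)$. Finally, $\int\rho\ln[x(1-x)]\,dx=-\frac{64}9$. This produces the explicit terms in (14).

**The gradient terms.** By (16), it remains to show that the differences of $X_3$, $\tilde X_3$, $q^2X_2$ and $\Omega$ are each $O(I)$. We use the following inequality:

$$F(s)=\sum_{r\ge3}\frac{c_r}{(s+\mu^2)^r},\quad c_r\ge0\qquad\Longrightarrow\qquad\int_0^\infty sF\,ds\le4\int_0^{\mu^2}sF\,ds.\tag{18}$$

To check it, set $z=s/(s+\mu^2)$. Each term becomes a multiple of $z(1-z)^{r-3}dz$, which has at least a quarter of its weight in $z<\frac12$.

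Consider first $X_2$ and $X_3$. The difference of the products of heat kernels is non-negative entry by entry, and $(u_i-u_j)^2\le\phi_i^2+\phi_j^2$. So the difference of the double sums in $X_r$ lies between $0$ and ${\rm Tr}\,\Phi^2(e^{-TH}-e^{-TH_D})$, with $T=t+t'$. Now use

$$\int_0^1e^{-s_xT}dx\le\min\Big(1,\frac4{q^2T}\Big),\qquad\frac1{T^2}=\int_0^\infty se^{-sT}ds .$$

The differences of $X_3$ and of $q^2X_2/4$ are then both at most $\int_0^\infty s\,{\rm Tr}\,\Phi^2\delta G\,ds$. As $\phi_0=0$, the expansion (4) of this trace starts at $r=3$, and (18) bounds the integral by $4I$.

The same argument applies to $\tilde X_3$ with $\bar\phi-\bar\phi_1$ in place of $\phi$. This function lies between $0$ and $\bar\phi$ and vanishes on the first link.

For $\Omega$ we return to (8). The difference contains three loop integrals, with integrands

$${\rm Tr}\,Y\delta G\,Y^T\tilde G',\qquad{\rm Tr}\,YG_DY^T\delta\tilde G',\qquad\tfrac14\sum_jd_j^2\,\delta\tilde G_{jj}.\tag{19}$$

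By (4), each is a sum of terms $(p^2+\mu^2)^{-r}((p+q)^2+\mu^2)^{-r'}$ with non-negative coefficients. Feynman parameters show that the terms with $r+r'\ge3$ have integrals which are largest at $q=0$. There (18) applies.

The only divergent terms have $r+r'=2$. In units of $1/16\pi^2$, their subtracted value is $0$ or $-\int dx\ln(1+s_x/\mu^2)$. Its magnitude is at most $\frac16$, which is less than $\int_0^{\mu^2}s(s+\mu^2)^{-2}ds=\ln2-\frac12$.

Each subtracted integral is therefore bounded by $4\int_0^{\mu^2}s\,ds$ of its integrand, with the loop momenta set equal. It suffices to show that $s$ times each such integrand is at most $\omega_2$.

For the third this follows from $d_j\le2\bar\phi_j$. For the first two, (7) and (2) give

$$Y\psi=\bar\Phi\tilde\psi-B\Phi\psi,\qquad Y^T\tilde\psi=B^T\bar\Phi\tilde\psi+s\Phi\psi .$$

Any matrix $C$ and vectors $f,f'$ satisfy

$$\|(CC^T+s)^{-1/2}(Cf+\sqrt s\,f')\|^2\le\|f\|^2+\|f'\|^2 .$$

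Take $C=B$ for the first integrand and $C=B_D^T$ for the second, and use (5). In both cases the bound is $(s\|\Phi\psi\|^2+\|\bar\Phi\tilde\psi\|^2)/\Sigma=\omega_2$. This establishes (14).

## 5 Position Dependent Regularizations

We now turn to the whole coupling, including its universal part. Cut the chain after site $J$, and call the resulting mass matrices $H_J$ and $\tilde H_J$. The zero mode of the cut chain has tree-level inverse coupling $W_J$.

Its one-loop term is the low-momentum form of (10), where $u=1$. With the determinant (25) below, and at $\mu=q$, this is

$$P_J=-\frac{67}9+\frac72\ln\frac{W_J}{w_0}+\frac72\sum_{j=1}^J\ln\frac{\mu_j^2}{q^2},\qquad\mu_j=e^{-1/21}v_j.\tag{20}$$

The factor $e^{-1/21}$ is the familiar threshold of a massive vector [16].

Put $u_{N+1}=0$. At tree level, (3) says that $Z=\sum_J(u_J-u_{J+1})W_J$, an exact average over the position of the cut. The loop correction is a similar average, with probabilities $p_J=u_J^2-u_{J+1}^2$. **For every chain and every $q$, at $\mu=q$,**

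$$\boxed{\ P=\sum_Jp_JP_J+O(\mathcal F)=\frac72\ln\frac{Z(q^2)}{w_0}+\frac72\sum_{j\ge1}u_j^2\ln\frac{\mu_j^2}{q^2}+O(\mathcal F),\ }\tag{21}$$

where

$$\mathcal F=1+\sum_{j=1}^N\Big(d_j+\frac{m_j^2d_j^2}{q^2}\Big)L_j,\qquad L_j=1+\max_{|i-j|\le1}\Big|\ln\frac{m_i^2}{q^2}\Big|.\tag{22}$$

The error comes only from links on which the profile is falling. The derivation uses two standard properties of the logarithm of a positive matrix [17]. It is operator monotone, and a principal block of $\ln M$ is at most the logarithm of that block of $M$.

**The terms $X$.** Use the singular-value bases of $B$, with KK masses $M_\nu$, and set $\bar U_{0\nu}=\bar U_{\nu0}=0$ for the zero mode. Then $Y_{\nu\nu'}=M_\nu U_{\nu\nu'}-\bar U_{\nu\nu'}M_{\nu'}$. Adding the squares of the $\nu\nu'$ and $\nu'\nu$ entries gives an inequality of Araki–Yamagami type [17],

$$\sum_{\nu,\nu'}(M_\nu-M_{\nu'})^2(U_{\nu\nu'}^2+\bar U_{\nu\nu'}^2)\le2\|Y\|_2^2.\tag{23}$$

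In this basis the double sum in $X_r$, with its factor $\frac12$, is

$$\tfrac12\sum_{\nu,\nu'} U_{\nu\nu'}^2\,(e^{-tM_\nu^2}-e^{-tM_{\nu'}^2})(e^{-t'M_\nu^2}-e^{-t'M_{\nu'}^2}).$$

The Laplace transform of either bracket is bounded in magnitude by

$$\Gamma(s)=\frac{|M_\nu^2-M_{\nu'}^2|}{s\,(s+M_\nu^2+M_{\nu'}^2)},\qquad{\rm with}\qquad\int_0^\infty s^2\Gamma^2ds\le2(M_\nu-M_{\nu'})^2.$$

Dropping the Gaussian factor gives $X_3\le\frac14\sum U_{\nu\nu'}^2\int s^2\Gamma^2ds$, and similarly for $\tilde X_3$.

For $X_2$, return to momentum space and use $q^2\le2p^2+2(p+q)^2$. A convolution of two radially decreasing functions is largest at zero shift, so $q^2X_2\le2\sum U_{\nu\nu'}^2\int s^2\Gamma^2ds$. By (23),

$$0\le X_3+\tilde X_3\le\|Y\|_2^2,\qquad0\le q^2X_2\le8\|Y\|_2^2 .$$

By (7), these terms contribute $O(\mathcal F)$ to $P$.

**The term $\Omega$.** Changing the sign of alternate basis vectors shows that $H\le2\,{\rm diag}H$, and likewise for $\tilde H$. Thus $\mathcal L_x$ lies between $s_x$ and a diagonal operator. On the nonzero entries in row $j$ of $Y$, that operator is at most $q^2+4\max_{|i-j|\le1}m_i^2$. Monotonicity of the logarithm bounds the first term of $\Omega$ by $O(\sum m_j^2d_j^2L_j)$.

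The spectral measure of $\tilde H$ at link $j$ has mean $m_j^2$ and second moment at most $m_j^2(m_{j-1}^2+m_j^2+m_{j+1}^2)$. Jensen's inequality then gives

$$m_j^2\ln\frac{m_j^2}{q^2}\le\Big[\tilde H\ln\frac{\tilde H}{q^2}\Big]_{jj}\le m_j^2\ln\frac{m_{j-1}^2+m_j^2+m_{j+1}^2}{q^2},$$

where masses of absent links are zero. So $\Omega/q^2=O(\mathcal F)$.

**The term $P_0$.** We have $0\le\bar u_j^2-u_j^2\le d_j$. The $jj$ entry of $\ln[(\tilde H+s_x)/q^2]$ lies between $\ln[x(1-x)]$ and $\ln(1+m_j^2/q^2)$. We may therefore replace $\bar u_j^2$ by $u_j^2$ at a cost $O(\mathcal F)$.

Next write $u_j^2=\sum_{J\ge j}p_J$, which turns each trace into an average of partial traces. For $J<N$,

$$0\le\sum_{j\le J}[\ln(H+s)]_{jj}-\ln\det(H_J+s)\le\ln\Big(1+\frac{m_{J+1}^2}s\Big).\tag{24}$$

The lower bound holds because removing link $J+1$ lowers $H$ and makes it block diagonal. For the upper bound, the block of $H$ on sites $j\le J$ is $H_J$ plus the single entry $\kappa_{J+1}/w_J$.

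For $\tilde H$, the block on the first $J$ links is $\tilde H_J$. Removing column $J$ of $B$ lowers $\tilde H$, makes it block diagonal, and changes that block by the single entry $\kappa_J/w_J$. The analogue of the middle expression in (24) therefore lies between $-\ln(1+m_J^2/s)$ and $0$.

Both differences vanish for $J=N$, and otherwise $p_J\le2d_{J+1}$. Replacing partial traces by determinants thus costs $O(\mathcal F)$.

To evaluate the determinants, let $h_j(s)$ solve $h_0=1$ and $\kappa_{j+1}\nabla h_{j+1}=s\zeta_j$, where $\zeta_j=\sum_{i\le j}w_ih_i$. The polynomial $s\zeta_J$ vanishes exactly when $-s$ is an eigenvalue of $H_J$. Comparing leading coefficients,

$$\det(H_J+s)=s\det(\tilde H_J+s)=s\,\frac{\zeta_J(s)}{w_0}\prod_{j=1}^Jv_j^2.\tag{25}$$

At small $s$ this reduces to the mass product of [9].

Insert in (2) the function equal to $h_j$ up to site $J$ and constant afterwards. The result is $Z=\zeta_Ju_J+h_J\sum_{j>J}w_ju_j$. Also $\zeta_J$ increases with $s$, and (3) gives $Z\le W_J+\kappa_{J+1}/q^2$. Together these imply

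$$\frac{Z(q^2)}{1+m_{J+1}^2/q^2}\le W_J\le\zeta_J(s_x)\le\frac{Z(q^2)}{u_J}.$$

Finally, $\sum_Jp_J\ln(1/u_J)\le-\frac12\int_0^1\ln z\,dz=\frac12$. In the average over $J$ we may therefore replace $\ln\zeta_J$ by either $\ln W_J$ or $\ln Z$, at a cost $O(\mathcal F)$. These two choices give the two forms of (21).

**Locally defined couplings.** As stressed in [4], each parameter should be specified at its own scale. Take $w_j$ at $\mu_j$, with $\mu_0$ arbitrary, and take $\kappa_j$ and $\lambda_j$ at $m_j$. The tree-level term changes by $\sum u_j^2\,\delta w_j+q^{-2}\sum d_j^2\,\delta\kappa_j$.

By (12), the running of the interior $w_j$ cancels their terms in (21). The running of $\kappa_j$ and $\lambda_j$ falls within the error. Hence

$$\frac1{g^2(q)}=Z(q^2)+\sum_j\lambda_jd_j^2+\frac n{16\pi^2}\Big[\frac{43}{12}\ln\frac{q^2}{\mu_0^2}+\frac{u_N^2}{12}\ln\frac{q^2}{\mu_N^2}+\frac72\ln\frac{Z(q^2)}{w_0}+O(\mathcal F)\Big].\tag{26}$$

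## 6 Running in AdS and Other Geometries

To apply these results we must estimate the error terms. Equation (3) gives $Z(s)\ge W_ju_j(s)$. It also gives $1-u_j(s)\ge s\tau_ju_j(s)$, where $\tau_j=\sum_{l\le j}\kappa_l^{-1}\sum_{i=l}^jw_i$ for $j\ge1$. Since $\bar u_j\le u_{j-1}$, we find

$$\mathcal B\le\sum_{j=1}^N\frac{\kappa_jd_j^2}{q^2W_{j-1}}\ln\Big(1+\frac1{q^2\tau_{j-1}}\Big),\qquad\tau_0\equiv\mu^{-2}.\tag{27}$$

In this section $w_j=w$ for all $j$. In applying (14) we take $\mu=2v_1$, so that $\mu^2\ge\|H\|$.

### 6.1 Exponential warping

Let $\eta=ka\le1$, and suppose that

$$e^{-2K\eta}\le\kappa_{j+1}/\kappa_j\le e^{-2\eta}.$$

This covers every warp factor with $k\le\sigma'\le Kk$, and AdS is the case $K=1$. Coarser lattices are included by lowering $k$ and raising $K$. Positive constants $c,c'$, and those implied by $O$, now depend on $K$ only.

Put $z_j=(\eta v_j/q)^2$. Let $J_*$ be the number of links with $z_j\ge1$, and let $\ell=\eta J_*$. In AdS, $\ell=\ln(k/q)+O(1)$ above the KK scale and $\ell=kR$ below it.

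The flux $\kappa_{J_*+1}d_{J_*+1}$ is at most the action of any trial profile on the part of the chain beyond $J_*$ that starts at 1. The trial profile $e^{-\eta(j-J_*)}$ and (3) give

$$\sum_{j>J_*}u_j\le c/\eta,\qquad\kappa_jd_j\le cq^2w/\eta\quad(j>J_*).$$

For $j\le J_*$ it follows that $\kappa_jd_j\le q^2w(J_*-j+c/\eta)$, while $z_j\ge e^{2\eta(J_*-j)}$. Therefore

$$d_j\le c\,\eta\,z_j^{-3/4},\qquad\kappa_jd_j^2\le c\,q^2w\,z_j^{-3/4}\qquad(j\le J_*).$$

Summing the geometric series, we find at every momentum

$$\frac Zw=\frac{\ell+O(1)}\eta,\qquad\sum_ju_j^2=\frac{\ell+O(1)}\eta,\qquad0\le-\frac{dZ}{d\ln q^2}=\frac1{q^2}\sum_j\kappa_jd_j^2\le\frac{cw}\eta.\tag{28}$$

Assume now that $\ell$ exceeds a sufficiently large constant. The three error terms are bounded as follows.

*The term $\mathcal F$.* We have $L_j\le c[\ln(2/\eta)+|\ln z_j|]$. The sum over $j\le J_*$ is again geometric. For $j>J_*$ use $|\ln z_j|\le2K\eta(j-J_*)$, together with $m_j^2d_j/q^2\le c/\eta$ and $\sum_{j>J_*}(j-J_*)d_j\le c/\eta$. Thus $\mathcal F\le c\,\eta^{-1}\ln(2/\eta)$.

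*The term $\mathcal A$.* Let $s_1=q^2e^{c'\ell}$ with $c'$ small. For $s\le s_1$, (28) gives $Z(s)\ge Z(q^2)/2$ and

$$\chi\le\frac c\ell\,\frac{q^2\ln(s/q^2)}{s-q^2}.$$

This region contributes at most $c/\ell$. For $s>s_1$ we have $\chi\le2\Sigma(q^2)/\max(\Sigma(s_1),ws)$, which contributes at most $c\,e^{-c'\ell}\ln(\ell/\eta)$.

*The term $\mathcal B$.* For $j>J_*/2$, keeping the last $\lceil1/\eta\rceil$ links in $\tau_{j-1}$ gives $q^2\tau_{j-1}\ge c/z_j$. Since $W_{j-1}=jw$, these terms of (27) sum to at most $c/\ell$. For $j\le J_*/2$ we have $z_j\ge e^\ell$ and $\tau_{j-1}\ge\mu^{-2}$. The $j$th term is then at most $(c/j)\,e^{-\ell/2}\ln(2/\eta)$.

If the couplings at site 0 unify at $\mu$, (14) now gives

$$\frac{8\pi^2}{g_\alpha^2(q)}-\frac{8\pi^2}{g_{\alpha'}^2(q)}=(C_\alpha-C_{\alpha'})\Big[\frac{11}3\ln\frac q\mu+\frac74\ln\frac\ell{ka}-\frac{67}{18}+O\Big(\frac1\ell+e^{-c\ell}\ln^2\frac2{ka}\Big)\Big].\tag{29}$$

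The first term is the leading logarithm of [12]. The second and third are the first corrections to it, and the remainder tends to zero for $\ell\to\infty$. The lattice spacing enters the error only through a logarithm with an exponentially small coefficient. No assumption has been made about whether $q$ lies above or below the KK scale.

### 6.2 Fine latticizations and power law running

Take AdS, with $w_j(\mu_j)=a/g_5^2$, $\mu_0=\mu_1$ and $16\pi^2\lambda_j$ of order one. Let $ke^{-kR}<q\ll k$. Since $u_N\le v_N^2/(v_N^2+q^2)$, the $u_N$ term in (26) falls within the error, and

$$\frac{8\pi^2}{g^2(q)}=8\pi^2Z(q^2)-\frac{43n}{12}\ln\frac kq+\frac{7n}4\ln\ln\frac kq+O\Big(\frac n{ka}\ln\frac2{ka}\Big).\tag{30}$$

Here $Z=[\ln(k/q)+O(1)]/(kg_5^2)$, and its exact form is given in [10]. The bound on the remainder is independent of $q$ and $R$. Equation (30) extends the coarse-lattice running of [4] to fine lattices and adds the double logarithm.

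Suppose the common value of the couplings is imposed at $e^\gamma\mu_j$ instead. By (12) and (28), the right side of (30) changes by

$$-\frac{7n\gamma}{2ka}\Big[\ln\frac kq+O(1)\Big].\tag{31}$$

This is the power-law threshold of [4] at finite momentum. It is linear in the cutoff $1/a$, and $\ln(k/q)$ takes the place of $kR$.

As a check, choose $\gamma=-ka/2$, so that each site is matched at the geometric mean of its two link scales. Below the KK scale $u_j=1$. Up to a constant, (26) then gives

$$\frac{8\pi^2}{g^2(q)}=\frac{8\pi^2R}{g_5^2}+n\Big[\frac{11}3\ln(qa)+\frac{22}{12}kR+\frac{21}{12}\ln\frac Ra\Big].$$

All three coefficients agree with the continuum calculation of Choi and Kim [8].

### 6.3 Other geometries

Let $v_j=vj^{-\theta}$ with $\theta>0$, corresponding to a warp factor $e^{-\sigma}\propto y^{-\theta}$. Now put $J_*=(v/q)^{1/(1+\theta)}$ and suppose $1\le J_*\le N$. Constants may depend on $\theta$.

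A trial profile equal to 1 up to $J_*$, and falling linearly to zero at $2J_*$, gives $Z\le cwJ_*$. Then $\kappa_jd_j\le\Sigma$ gives $\phi_j\le c(j/J_*)^{1+2\theta}$, and so $Z\ge c'wJ_*$.

It follows that $Z(q^2)/Z(s)\le c(s/q^2)^{1/(2+2\theta)}$ for $s\ge q^2$. Together with $\chi\le1$, this shows that $\mathcal A$ is bounded.

In (27) we have

$$\kappa_jd_j^2\le cq^2w(j/J_*)^{2\theta},\qquad q^2\tau_{j-1}\ge c(j/J_*)^{2+2\theta}.$$

The terms with $j\le J_*$ therefore have a bounded sum. So do those with $j>J_*$, because $\sum\kappa_jd_j^2\le\Sigma\le cq^2wJ_*$. Equation (14) becomes

$$\Delta=\Big[\frac{11}3-\frac7{4(1+\theta)}\Big]\ln\frac{q^2}{\mu^2}+O(1).\tag{32}$$

Differences of couplings run logarithmically even though each inverse coupling varies as a power. The coefficient approaches the four-dimensional value $\frac{11}3$ for $\theta\to\infty$. For $\theta\to0$ it approaches $\frac{23}{12}$, the known coefficient of the flat brane divergence [8]. Our error bound degenerates in that limit, and we do not claim (32) at $\theta=0$.

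This example also shows where the regulator brane belongs. Cutting the chain where $v_j=q$ would give $7/(4\theta)$ in place of $7/(4(1+\theta))$. That simple rule works for exponential warping, but in general the brane must be distributed according to $p_J$.

## 7 Conclusions

The one-loop running of a deconstructed warped gauge theory can be computed at all momenta without diagonalizing the KK mass matrix. The full correction is an average over IR brane positions, with weights fixed by the classical profile. Its non-universal part is the four-dimensional gauge loop plus $\frac72$ times the logarithm of the tree-level inverse coupling. Both statements come with error bounds valid for every chain, and we have shown that the errors are under control for exponential and power-law warping.

The results are limited to one loop and to the non-supersymmetric gauge sector. They concern the background-field coupling, so an amplitude for particular brane fields also contains vertex and box corrections. We have not optimized the constants in the bounds. Extending the method to bulk matter in split multiplets would be the next step toward complete unified models.
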